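\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\bigskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\textbf{The Minimum Degree that Keeps Paths $\boldsymbol{p}$-Good}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $G\to(K_{p+1},P_t)$ if every red-blue coloring of the edges of $G$ contains a red $K_{p+1}$ or a blue path on $t$ vertices. We prove that if $G$ has order $n$, where $p(t-1)k<n\le p(t-1)(k+1)$, and
\[
\delta(G)\ge n-\left\lceil \frac{k}{k+1}\left\lceil \frac np\right\rceil\right\rceil,
\]
then $G\to(K_{p+1},P_t)$. The bound is best possible, and it settles a conjecture of Arag\~ao, Marciano and Mendon\c{c}a. The proof rests on a stability theorem for $K_{p+1}$-free graphs with a sharp constant that does not depend on $p$.
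\end{abstract}

Keywords: Ramsey numbers; $p$-good; minimum degree; stability; independent transversals

\section{Introduction}

Burr and Erd\H{o}s \cite{BE} call a connected graph $F$ \emph{$p$-good} when
\[
r(K_p,F)=(p-1)(|V(F)|-1)+1.
\]
Chv\'atal \cite{Ch} showed that every tree is $p$-good for every $p$. Arag\~ao, Marciano and Mendon\c{c}a \cite{AMM} asked what minimum degree allows an arbitrary graph of order $n$ to replace the complete graph in this theorem when the tree is a path. They conjectured that the answer is the bound displayed in the abstract, and they proved the cases $k=1$ and $p=2$. You \cite{You} has recently obtained further partial results. Here we prove the conjecture for all values of the parameters.

We use a stability argument, as Nikiforov and Rousseau \cite{NR} did in part of their proof that large generalized books are $p$-good. First one shows that a nearly extremal $K_{p+1}$-free graph has a large induced $p$-colorable subgraph; then the pigeonhole principle finishes the proof. Their stability theorem applies only within a distance from the extremum that shrinks as $p$ grows, and this is too restrictive for our problem. The main new step is a version that is uniform in $p$. It also reduces the known threshold for the goodness of fans from quadratic to linear, and it applies to a problem of Bollob\'as, Erd\H{o}s and Szemer\'edi on multipartite graphs.

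We write $\delta(G)$, $\Delta(G)$, $\alpha(G)$ and $\omega(G)$ for the minimum degree, maximum degree, independence number and clique number of $G$, and $[m]$ for $\{1,\dots,m\}$. The neighborhood of a vertex $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. For a set $I$ of vertices, $N(I)$ and $N[I]$ are the corresponding unions over $v\in I$. An \emph{independent transversal} of a family of disjoint vertex sets is an independent set consisting of one vertex from each of them. The Ramsey number $r(F_1,F_2)$ is the smallest $n$ for which $K_n\to(F_1,F_2)$.

\section{The structure of $K_{p+1}$-free graphs with large minimum degree}

Let $G$ be a $K_{p+1}$-free graph of order $n$ with $\delta(G)\ge n-L$. Tur\'an's theorem gives $L\ge n/p$. The theorem of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}, on which the stability theorem of \cite{NR} is based, says that $G$ is $p$-colorable if
\begin{equation}\label{aes}
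L<\left(1+\frac1{3p-1}\right)\frac np .
\end{equation}
The following theorem gives structural information whenever $L<6n/(5p)$.

\begin{theorem}\label{stab}
Let $G$ be a $K_{p+1}$-free graph of order $n$ with $\delta(G)\ge n-L$. Then for some $j$ with $0\le j\le p$ there are $j$ disjoint independent sets in $G$ that cover all but at most $\frac56(p-j)L$ of its vertices.
\end{theorem}

To compare this with \cite{NR}, put $L=(1+\varepsilon)n/p$. No independent set has more than $L$ vertices, so $n\le jL+\frac56(p-j)L$, that is, $(p-j)L\le6\varepsilon n$. Thus $G$ has an induced $p$-colorable subgraph of order at least $(1-5\varepsilon)n$, whatever the value of $p$.

We need a lemma that is contained in Haxell's work on independent transversals \cite{Ha1,Ha2}. Since the exact form matters, we include the proof.

\begin{lemma}\label{hax}
Let $A_0,A_1,\dots,A_m$ be disjoint vertex sets in a graph. Suppose that $A_1,\dots,A_m$ have an independent transversal, but $A_0,\dots,A_m$ do not. Then there exist a set $J\subset[m]$, an independent transversal $X$ of $(A_i)_{i\in J}$, and a set $Y\subset A_0\cup\bigcup_{i\in J}A_i$ with $|Y|\le|J|$, such that for each $i\in J\cup\{0\}$ every vertex of $A_i$ has a neighbor in $(X\cup Y)\setminus A_i$.
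\end{lemma}

\begin{proof}
Remove all edges inside the sets $A_i$. A \emph{chain} consists of an independent transversal $T$ of $A_1,\dots,A_m$ and vertices $y_1,\dots,y_\ell$, where $\ell\ge0$, such that the following hold for each $i\in[\ell]$, with $X_i=N(y_i)\cap T$:
\begin{itemize}
\item[(a)] $y_i$ lies in $A_0$ or in one of the given sets that meets $X_1\cup\dots\cup X_{i-1}$;
\item[(b)] $y_i$ has no neighbor in $X_1\cup\dots\cup X_{i-1}\cup\{y_1,\dots,y_{i-1}\}$;
\item[(c)] $X_i\ne\emptyset$.
\end{itemize}
The sets $X_i$ are disjoint and nonempty, so $\ell\le m$. Fix a chain for which $(|X_1|,\dots,|X_\ell|,\infty)$ is lexicographically least. Put $X=X_1\cup\dots\cup X_\ell$, $Y=\{y_1,\dots,y_\ell\}$ and $J=\{i:A_i\cap X\ne\emptyset\}$. Then $|Y|\le|X|=|J|$.

Suppose that a vertex $y_{\ell+1}\in A_0\cup\bigcup_{i\in J}A_i$ has no neighbor in $X\cup Y$. It satisfies (a) and (b), so by the choice of the chain it has no neighbor in $T$. We may therefore take the least $h\le\ell+1$ for which some independent transversal $T'$ of $A_1,\dots,A_m$ satisfies
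\[
N(y_i)\cap T'=X_i\quad(i<h),\qquad N(y_h)\cap T'=\emptyset.
\]
By hypothesis $y_h\notin A_0$. Hence $y_h$ lies in the same set as some $x\in X_i$ with $i<h$. Replacing $x$ by $y_h$ in $T'$ gives an independent transversal $T''$. By (b), the neighborhoods of $y_1,\dots,y_i$ in $T''$ are $X_1,\dots,X_{i-1},X_i\setminus\{x\}$. If the last of these is empty, we contradict the choice of $h$. Otherwise $T''$ and $y_1,\dots,y_i$ form a lexicographically smaller chain, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
We begin with a sketch. We work in the complement of $G$, where the task is to cover most of the vertices by cliques. By induction, the neighborhoods of independent vertices may be assumed to overlap very little. Together with Lemma \ref{hax}, this shows that any disjoint large cliques have an independent transversal, even if it must avoid the neighbors of two given vertices. We then exchange as many vertices of a maximum independent set as possible for large cliques, and count the vertices that remain.

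This last count is the one used by Fajtlowicz \cite{Fa}. The idea of applying Haxell's method to large cliques comes from Rabern \cite{Ra} and King \cite{Ki}.

\medskip
\textit{The argument in full.} Put $\lambda=L/6$. We show by induction on $p$ that if a graph $H$ satisfies $\alpha(H)\le p$ and $|N[v]|\le6\lambda$ for all $v$, then for some $j\le p$ there are $j$ disjoint cliques that cover all but at most $5\lambda(p-j)$ vertices of $H$. The theorem is the case $H=\overline G$.

The case $p=0$ is trivial, and by induction we may assume $\alpha(H)=p\ge1$. Suppose that a nonempty independent set $I$ has $|N[I]|\le5\lambda|I|$. The graph $H-N[I]$ has independence number at most $p-|I|$, and the cliques that the induction hypothesis gives for it serve for $H$ as well. So we may assume that $|N[I]|>5\lambda|I|$ for every nonempty independent set $I$.

Let $\mu(I)$ be the number of vertices that belong to at least two of the sets $N[v]$, $v\in I$. Since $|N[I]|\le6\lambda|I|-\mu(I)$, every nonempty independent set satisfies
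\begin{equation}\label{overlap}
\mu(I)<\lambda|I|.
\end{equation}

Call a clique $Q$ \emph{large} if $|Q|>4\lambda$, and for such a clique put
\[
Q^+=\{v:Q\subset N[v]\}.
\]
Thus $Q\subset Q^+$. Every large clique has the following properties.
\begin{itemize}
\item[(i)] Each vertex of $Q$ has fewer than $2\lambda$ neighbors outside $Q$.
\item[(ii)] The set $Q^+$ is a clique.
\item[(iii)] Each vertex $v\notin Q^+$ has fewer than $2\lambda$ neighbors in $Q$.
\end{itemize}
Property (i) follows from the degree bound. Two nonadjacent vertices $v,w\in Q^+$ would have $\mu(\{v,w\})\ge|Q|$, contrary to (\ref{overlap}), and this gives (ii). For (iii), choose $w\in Q\setminus N[v]$; then $|N(v)\cap Q|\le\mu(\{v,w\})<2\lambda$.

\medskip
\textit{Claim. Let $\mathcal Q$ be a family of disjoint large cliques, and let $U$ be an independent set of one or two vertices that meets no $Q^+$ with $Q\in\mathcal Q$. Then $\mathcal Q$ has an independent transversal disjoint from $N(U)$.}
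\medskip

Suppose not. Let $Q_0,\dots,Q_m$ be a minimal subfamily for which the claim fails, and put $A_i=Q_i\setminus N(U)$. By (iii), each $A_i$ is nonempty. Take $J$, $X$ and $Y$ from Lemma \ref{hax}. Since $A_0\ne\emptyset$ and $|Y|\le|J|$, the set $J$ is nonempty. The set $I=U\cup X$ is independent and has at most $|J|+2$ vertices.

Let $i\in J$, let $x_i$ be the vertex of $X$ in $A_i$, and let $w\in Q_i$. Then $w\in N[x_i]$. In addition, $w$ has a neighbor in $U$, in $X\setminus\{x_i\}$, or in $Y\setminus Q_i$. In the first two cases $w$ is counted by $\mu(I)$. By (i), the third case occurs for at most $2\lambda|Y|\le2\lambda|J|$ vertices in all. Hence, by (\ref{overlap}),
\[
4\lambda|J|-2\lambda|J|<\mu(I)<\lambda(|J|+2),
\]
and so $|J|=1$, say $J=\{1\}$. The conclusion of Lemma \ref{hax} now says that $X=\{x\}$ and $Y=\{y\}$, where
\[
x\in A_1,\qquad y\in A_0,\qquad A_0\subset N(x),\qquad A_1\subset N(y).
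\]

Write $U=\{v,v'\}$, allowing $v=v'$. By (i) and (iii), each of $x$ and $v$ has fewer than $2\lambda$ neighbors in $Q_0$. So some $z\in Q_0$ is adjacent to neither, and $\{v,x,z\}$ is an independent set of size three. The sets
\[
N(v)\cap Q_0,\qquad N(v)\cap Q_1,\qquad A_0
\]
are disjoint, and they lie in $N[v]\cap N[z]$, $N[v]\cap N[x]$ and $N[x]\cap N[z]$, respectively. Therefore (\ref{overlap}) gives
\[
|N(v)\cap Q_0|+|N(v)\cap Q_1|+|A_0|<3\lambda.
\]
The same argument, with $v'$ and $y$ in place of $v$ and $x$, gives
\[
|N(v')\cap Q_0|+|N(v')\cap Q_1|+|A_1|<3\lambda.
\]
The two left sides add up to at least $|Q_0|+|Q_1|>8\lambda$. This contradiction proves the claim.

\medskip
Now choose $j\le p$ as large as possible so that $H$ contains disjoint large cliques $Q_1,\dots,Q_j$ and an independent set $S$ of size $p-j$ with $N[S]\cap Q_i=\emptyset$ for all $i$. The value $j=0$ is admissible, since $\alpha(H)=p$. Put
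\[
W=V(H)\setminus(Q_1^+\cup\dots\cup Q_j^+).
\]

Every $w\in W$ lies in $N[S]$. Otherwise $S$, the vertex $w$, and the transversal given by the claim for $U=\{w\}$ would form an independent set of size $p+1$.

For $s\in S$, let
\[
R_s=\{w\in W:N[w]\cap S=\{s\}\}.
\]
If two vertices $w,w'\in R_s$ were nonadjacent, then $S\setminus\{s\}$, the vertices $w,w'$, and the transversal given by the claim for $U=\{w,w'\}$ would form an independent set of size $p+1$. So $R_s$ is a clique. It is not large, for otherwise the cliques $Q_1,\dots,Q_j,R_s$ and the set $S\setminus\{s\}$ would contradict the choice of $j$.

Each vertex of $W$ lies in one of the sets $R_s$ or in at least two of the sets $N[s]$, $s\in S$. Consequently,
\[
2|W|\le\sum_{s\in S}\bigl(|N[s]|+|R_s|\bigr)\le10\lambda(p-j).
\]
By (ii), the sets $Q_1^+,\dots,Q_j^+$ are cliques. We make them disjoint by deleting repeated vertices, and the induction is complete.
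\end{proof}

The pigeonhole principle turns Theorem \ref{stab} into the inequality that we shall use in the next two sections.

\begin{theorem}\label{ind}
If $G$ is a $K_{p+1}$-free graph of order $n$ with $\delta(G)\ge n-L$, then
\[
n\le p\cdot\max\left\{\alpha(G),\frac{5L}6\right\}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{stab}, $n\le j\alpha(G)+\frac56(p-j)L$ for some $0\le j\le p$.
\end{proof}

Equivalently, every graph $H$ of order $n$ satisfies
\[
\alpha(H)\ge\frac{n}{\max\{\omega(H),\frac56(\Delta(H)+1)\}}.
\]
For $\omega(H)\le\frac23(\Delta(H)+1)$ this follows from Fajtlowicz's bound $\alpha(H)\ge2n/(\Delta(H)+\omega(H)+1)$ in \cite{Fa}. Cranston and Rabern \cite{CR} proved it for vertex-transitive graphs.

The constant $5/6$ cannot be lowered in either theorem. Let $p$ be even, and let $\overline G$ consist of $p/2$ disjoint pentagons in which each vertex has been replaced by a clique of order $s$. Then $G$ is $K_{p+1}$-free, with $n=5ps/2$, $\alpha(G)=2s$ and $\delta(G)=n-3s$, so Theorem \ref{ind} holds with equality.

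Bollob\'as, Erd\H{o}s and Szemer\'edi \cite{BES} asked for the largest minimum degree of a $K_{p+1}$-free $m$-partite graph with parts of size $s$. Lo, Treglown and Zhao \cite{LTZ} approached this question through the same problem for $p$-colorable graphs. Using (\ref{aes}), they answered it up to an additive constant in a range that includes $m\ge(3p-1)(p-1)$. Theorem \ref{stab} shows that the two problems have the same answer as soon as $m$ is a constant multiple of $p$. We do not attempt to evaluate that answer here.

\begin{theorem}\label{multi}
If $m\ge6p$, then the largest minimum degree of a $K_{p+1}$-free $m$-partite graph with parts of size $s$ is attained by a $p$-colorable graph.
\end{theorem}

\begin{proof}
Let $G$ be extremal, and put $L=ms-\delta(G)$. Since $L\ge ms/p\ge6s$, we have $5L/6\le L-s$. Take independent sets $V_1,\dots,V_j$ from Theorem \ref{stab}, and divide the remaining vertices into sets $V_{j+1},\dots,V_p$ of size at most $L-s$. Define $G'$ by joining two vertices when they lie in different parts and also in different sets $V_i$. This graph is $m$-partite and $p$-colorable. A vertex of $V_i$ with $i\le j$ keeps all its neighbors from $G$. A vertex of $V_i$ with $i>j$ has degree at least $ms-s-(L-s)=\delta(G)$. Hence $\delta(G')\ge\delta(G)$.
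\end{proof}

\section{A Ramsey property of graphs with large minimum degree}

This section is devoted to the conjecture of Arag\~ao, Marciano and Mendon\c{c}a.

\begin{theorem}\label{main}
Let $p\ge1$, $k\ge1$ and $t\ge2$, and suppose that $p(t-1)k<n\le p(t-1)(k+1)$. The least $d$ such that every graph $G$ of order $n$ with $\delta(G)\ge d$ satisfies $G\to(K_{p+1},P_t)$ is
\[
d=n-\left\lceil \frac{k}{k+1}\left\lceil \frac np\right\rceil\right\rceil.
\]
\end{theorem}

Besides the results of Section 2, we use two classical theorems. By Dirac's theorem \cite{Di}, a connected graph of order $n$ and minimum degree $\delta$ contains a path on $\min\{n,2\delta+1\}$ vertices. By Brooks' theorem \cite{Br}, if $y\ge3$, then a $K_{y+1}$-free graph of maximum degree at most $y$ is $y$-colorable.

The next lemma states the upper bound in a form suited to induction. The reduction to small blue components and the use of Haxell's method for $k=1$ follow \cite{AMM}. For $k\ge2$, the graph of red edges will have $L$ about $(1+1/(k^2+k))n/p$. This is outside the range (\ref{aes}) when $p$ is large, but it is within the range of Theorem \ref{ind}.

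\begin{lemma}\label{arrow}
Let $p\ge0$, $k\ge1$, $t\ge2$ and $y\ge k(t-1)$ be integers, and put
\[
D=\left\lceil\frac{k(y+1)}{k+1}\right\rceil-1.
\]
If $G$ has order $n>py$ and $\Delta(\overline G)\le D$, then $G\to(K_{p+1},P_t)$.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. Let $p\ge1$, and suppose that $G$ is colored with no red $K_{p+1}$ and no blue $P_t$. Let $G_r$ and $G_b$ be the spanning subgraphs formed by the red and the blue edges.

If a vertex has more than $(p-1)y$ red neighbors, then the induction hypothesis gives a red $K_p$ among them, and hence a red $K_{p+1}$. So every red degree is at most $(p-1)y$. It follows that
\[
\delta(G_b)\ge n-1-(p-1)y-D\ge y-D=\left\lfloor\frac{y+1}{k+1}\right\rfloor\ge\left\lfloor\frac t2\right\rfloor,
\]
where the last step holds because
\[
2(y+1)-t(k+1)\ge(k-1)(t-2)\ge0.
\]
By Dirac's theorem, every component of $G_b$ has at most $t-1$ vertices.

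\medskip
\textit{The case $k=1$.} Here $2D\le y$. A set that is independent in $\overline G$ and has its vertices in distinct components of $G_b$ is a red clique. Take a largest such set, and let $A_1,\dots,A_m$ be the components that it meets. Then $m\le p$. Let $A_0$ consist of all the other vertices.

Apply Lemma \ref{hax} in $\overline G$. Every vertex of $A_0\cup\bigcup_{i\in J}A_i$ is adjacent in $\overline G$ to one of at most $2|J|$ vertices, so this union has size at most $2|J|D\le|J|y$. Each of the other $m-|J|$ components has at most $t-1\le y$ vertices. Thus $n\le my\le py$, a contradiction.

\medskip
\textit{The case $k\ge2$.} We first show that
\begin{equation}\label{alpha}
\alpha(G_r)\le y.
\end{equation}
Suppose that a set $Z$ of $y+1$ vertices spans no red edge. Since $y+1>k(t-1)$, it meets at least $k+1$ components of $G_b$. One of these contains at most $\lfloor(y+1)/(k+1)\rfloor=y-D$ vertices of $Z$. Any of those vertices is adjacent in $\overline G$ to at least $D+1$ vertices of $Z$, contrary to the hypothesis. This proves (\ref{alpha}).

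Every vertex has at most $t-2$ blue neighbors. Hence $\delta(G_r)\ge n-L$, where $L=D+t-1$. If $L\le6y/5$, then (\ref{alpha}) and Theorem \ref{ind} give $n\le py$, a contradiction. So the integer $g=L-y$ satisfies $g>y/5$, and in particular $g\ge1$.

On the other hand,
\[
L\le\frac{ky+k-1}{k+1}+\frac yk=y+\frac{y}{k(k+1)}+\frac{k-1}{k+1},
\]
and therefore
\[
y\ge k(k+1)(g-1)+2k\ge6g-2.
\]
Together with $y<5g$, this forces $g=1$ and $y=4$. In that case the complement of $G_r$ has maximum degree at most $L-1=y$, and by (\ref{alpha}) it is $K_{y+1}$-free. By Brooks' theorem, the vertices can be divided into $y$ red cliques. Each of them has at most $p$ vertices, so once more $n\le py$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $x=\lceil n/p\rceil$, so that
\[
k(t-1)<x\le(k+1)(t-1).
\]

The lower bound comes from the construction in \cite{AMM}. Divide $n$ vertices into $p$ sets of size at most $x$, and divide each set as equally as possible into $k+1$ cells. Join two vertices by a red edge if they lie in different sets, and by a blue edge if they lie in the same cell. There is no red $K_{p+1}$. There is no blue $P_t$, since each cell has at most $t-1$ vertices. Every vertex is nonadjacent to at most $\lceil kx/(k+1)\rceil$ others, so the minimum degree is at least $d-1$.

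Conversely, if $\delta(G)\ge d$, then $\Delta(\overline G)\le\lceil kx/(k+1)\rceil-1$. Since $n>p(x-1)$, Lemma \ref{arrow} applies with $y=x-1$, and $G\to(K_{p+1},P_t)$.
\end{proof}

\section{Ramsey numbers $r(K_{p+1},K_1+qF)$ for large $q$}

We close with an application to goodness in its original sense. The \emph{generalized fan} $K_1+qF$ is obtained by joining a new vertex to every vertex of $q$ disjoint copies of a graph $F$. Put $f=|V(F)|$ and $\ell=r(K_{p+1},F)$.

Chung and Lin \cite{CL} proved that $K_1+qF$ is $(p+1)$-good once $q$ exceeds a constant multiple of $p\ell/f$, and asked how far this range can be extended. Zhang and Chen \cite{ZC} improved the constant. Theorem \ref{ind} removes the factor $p$.

\begin{theorem}\label{fan}
If $q\ge1$ and $qf\ge5(\ell-f)$, then
\[
r(K_{p+1},K_1+qF)=pqf+1.
\]
\end{theorem}

\begin{proof}
The complete $p$-partite graph with parts of size $qf$ is $K_{p+1}$-free, and the components of its complement are too small to contain $K_1+qF$. This gives the lower bound.

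Now let $G$ be a $K_{p+1}$-free graph of order $n$ whose complement contains no $K_1+qF$. Then $\alpha(G)\le qf$. Any $\ell$ vertices contain a copy of $F$ in $\overline G$, so any $(q-1)f+\ell$ vertices contain $q$ disjoint copies. Hence $\Delta(\overline G)<(q-1)f+\ell$. Thus $\delta(G)\ge n-L$ with
\[
L=(q-1)f+\ell\le\frac65\,qf,
\]
and Theorem \ref{ind} gives $n\le pqf$.
\end{proof}

For $F=K_2$ we have $\ell=p+1$, so the ordinary fan $K_1+qK_2$ is $(p+1)$-good whenever $q\ge\frac52(p-1)$. The bounds in \cite{CL,ZC} are quadratic in $p$. Surahmat, Baskoro and Broersma \cite{SBB} conjectured that $q\ge p+1$ is enough for $p\ge3$. Theorem \ref{fan} comes within a factor $5/2$ of that conjecture but does not settle it.

The linear bound is within a logarithmic factor of the truth. Indeed, if the fan is $(p+1)$-good, then $2pq+1\ge r(K_{p+1},K_3)$. Kim \cite{Kim} proved that the right side is at least $cp^2/\log p$ for an absolute constant $c>0$, so $q$ must be at least of order $p/\log p$.

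\end{document}
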